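\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheoremstyle{colon}{\medskipamount}{\medskipamount}{}{}{\bfseries}{:}{ }{}
\theoremstyle{colon}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\renewenvironment{proof}{\noindent{\bf Proof:}\ }{\ $\blacksquare$\par\medskip}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\HH}{\mathbb H}
\newcommand{\ii}{\sqrt{-1}\,}
\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\tr}{\operatorname{tr}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\bar}{\overline}

\begin{document}

\begin{center}
{\LARGE\bf Lagrangian and coisotropic calibrations:\\[2mm] an elementary proof}
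\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{quote}\small
{\bf Abstract}\\
Grantcharov and Verbitsky found calibrations for the holomorphic isotropic,
Lagrangian and coisotropic subvarieties of a hyperk\"ahler manifold, and showed
that the last two kinds persist on HKT manifolds with holonomy in $SL(n,\HH)$.
We give a short, self-contained proof of their theorem. The comass is bounded by
Hadamard's inequality. Closedness follows from a parity argument with Hodge
types, which replaces the quaternionic Dolbeault complex and the representation
theory of $SU(2)$.
\end{quote}

\tableofcontents

\section{Introduction}

A calibration, in the sense of Harvey and Lawson \cite{HL}, is a differential
form with two properties: it is closed, and its value on any oriented plane is
at most the volume. The basic example is the form $\omega^p/p!$ on a K\"ahler
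manifold, which calibrates the complex subvarieties.

\medskip

Quaternionic analogues of this example were discovered by Grantcharov and
Verbitsky \cite{GV}. Let $(M,I,J,K,g)$ be hyperk\"ahler, $\dim_\HH M=n$, and let
$\Omega=\omega_J+\ii\omega_K$. They showed that the forms
\[
\Psi_p=\frac1{p!}(\Re\Omega^p)^{p,p}_J,\qquad
\Phi_{n+k}=\frac1{2^kk!}\Psi_n\wedge\omega_J^k
\]
calibrate, respectively, the holomorphic isotropic and the holomorphic
coisotropic subvarieties of $(M,J)$. The form $\Psi_n=\Phi_n$ calibrates the
Lagrangian ones. Their main theorem extends the second family beyond
hyperk\"ahler geometry. If $M$ is an $SL(n,\HH)$-manifold with holomorphic volume
form $\Phi_I$, and $g$ is an HKT metric, then
\[
V_k=\frac1{2^kk!}(\Phi_I)^{n,n}_J\wedge\omega_J^k
\]
is a calibration for a metric conformal to $g$, and it again calibrates the
complex coisotropic subvarieties. For $k=0$ the HKT condition can be dropped.
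We prove these statements, with the exact set of faces and the exact conformal
factor, in Corollary \ref{hk} and Theorem \ref{main}.

\medskip

The substantial point is that $V_k$ is closed although $\omega_J$ is not. In
\cite{GV} this is deduced from the quaternionic Dolbeault complex of \cite{V1}
and the maps $\mathcal V_{p,q}$ of \cite{V2,AV}. The shortest earlier argument
known to us is due to Soldatenkov and Verbitsky \cite[Section 3.1]{SV}. It is
written for $k=1$, and gives all $k$ by the Leibniz rule. It has three inputs:
the form $V_0$ is parallel for the Obata connection, the differential of a
Hermitian form of an HKT metric has $SU(2)$-weight one \cite[Theorem 5.7]{V1},
and the Clebsch--Gordan formula excludes the weights that could occur in the
product.

Our proof needs none of these. We differentiate {\em before} taking the Hodge
component. The form $\Re(\Phi_I\wedge\omega_J^k)$ is closed directly from the
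definition of an HKT metric, and it is $J$-invariant. The Hodge components of a
$J$-invariant form lie too far apart for their differentials to cancel
(Lemma \ref{parity}). So each of them is closed, and the middle one is a
constant multiple of $V_k$.

\medskip

The linear algebra also becomes shorter. The forms $\Re\Omega^p/p!$ go back to
Bryant and Harvey \cite{BrH}; for their comass see \cite[Proposition 5.8]{GV} and
\cite[Theorem A.6]{AKM}. We obtain the bound, and the part of the equality case
that we need, from one determinant estimate (Lemma \ref{hadamard}). This use of
Hadamard's inequality is modelled on the special Lagrangian inequality in
\cite[Section III.1]{HL}. Three devices are taken from \cite{GV}: averaging over a
circle, the conformal change, and Hodge duality between the two families. We
check the duality in one line, constant included, in place of the highest weight
argument and the count of \cite[Proposition 5.10, Lemma 5.12]{GV}.

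\medskip

Subsection \ref{conn} is a complement, not used in the proof of the main theorem.
It concerns \cite[Claim 6.6]{GV}, which says that for $0<k<n$ no torsion-free
connection preserves $V_k$, unless $g$ is hyperk\"ahler. The argument given there
misidentifies the stabilizer of $V_k$, so we supply another.

\section{Preliminaries}

\subsection{Calibrations and classical inequalities}

For an $m$-form $\eta$ on a Euclidean space and an oriented $m$-plane $W$, we
write $\eta(W)$ for the value of $\eta$ on an oriented orthonormal basis of $W$.
Complex subspaces always carry the complex orientation.

\begin{definition}
The {\bf comass} of a real form $\eta$ is the maximum of $\eta(W)$. When it is at
most $1$, the planes with $\eta(W)=1$ are called the {\bf faces} of $\eta$. A
{\bf calibration} is a closed form of comass at most $1$ at each point. It
{\bf calibrates} a subvariety if the tangent planes at all smooth points are faces.
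\end{definition}

We use two classical inequalities.
\begin{description}
\item[Wirtinger] (see \cite[1.8.2]{Fe}). If $\omega$ is the Hermitian form of a
Hermitian space, then $\omega^p/p!$ has comass at most $1$, and its faces are
exactly the complex subspaces of complex dimension $p$.
\item[Hadamard] (see \cite[Theorem 7.8.1]{HJ}). The Gram determinant of a system
of unit vectors in a Hermitian space is at most $1$, with equality only if the
vectors are pairwise orthogonal.
\end{description}

\subsection{Quaternionic Hermitian metrics}

\begin{definition}
A {\bf hypercomplex manifold} carries integrable complex structures $I,J,K$ with
$IJ=-JI=K$. A metric $g$ for which all three are orthogonal is {\bf quaternionic
Hermitian}. It is {\bf hyperk\"ahler} if the forms $\omega_L:=g(L\cdot,\cdot)$,
$L=I,J,K$, are closed.
\end{definition}

Throughout, $M$ is connected and $\dim_\R M=4n$. The form
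$\Omega:=\omega_J+\ii\omega_K$ has type $(2,0)$ for $I$, and
$\Omega_J:=\omega_K+\ii\omega_I$ has type $(2,0)$ for $J$. Put
$\rho_t:=\cos t+J\sin t$. Since $I$ and $K$ anticommute with $J$, we have
\begin{equation}\label{rot}
\begin{gathered}
\rho_t^*\omega_J=\omega_J,\qquad
\rho_t^*\omega_I=\cos 2t\;\omega_I+\sin 2t\;\omega_K,\\
\rho_t^*\omega_K=\cos 2t\;\omega_K-\sin 2t\;\omega_I.
\end{gathered}
\end{equation}
In particular, $J=\rho_{\pi/2}$ satisfies $J^*\Omega=\bar\Omega$.

\begin{definition}
A $J$-complex subspace $U\subset T_xM$ is {\bf isotropic} if $\Omega_J|_U=0$, and
{\bf coisotropic} if it contains its $\Omega_J$-orthogonal complement. It is
{\bf Lagrangian} if it is both. The same words apply to complex subvarieties of
$(M,J)$, through their tangent spaces at smooth points.
\end{definition}

These notions depend only on the conformal class of $g$. Our labelling of the
complex structures is that of \cite[Section 6]{GV}. The substitution
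$(I,J,K)\mapsto(J,I,-K)$ converts it to that of \cite[Section 5]{GV}.

\subsection{HKT metrics and $SL(n,\HH)$-manifolds}

\begin{definition}
A quaternionic Hermitian metric is {\bf HKT} if $\partial\Omega=0$ on $(M,I)$
(\cite{HP,GP}).
\end{definition}

\begin{definition}
A hypercomplex manifold is an {\bf $SL(n,\HH)$-manifold} if $(M,I)$ has a non-zero
$(2n,0)$-form $\Phi_I$ which is parallel for the Obata connection, the unique
torsion-free connection preserving $I,J,K$.
\end{definition}

As in \cite[Section 6]{GV}, we multiply $\Phi_I$ by a constant to make it real,
meaning $J^*\Phi_I=\bar\Phi_I$, and positive. For a quaternionic Hermitian metric
$g$ we then have
\begin{equation}\label{vol}
d\Phi_I=0,\qquad \Phi_I=f\,\frac{\Omega^n}{n!},\qquad f=2^{-n}|\Phi_I|_g>0.
\end{equation}
This is all that we use about $SL(n,\HH)$-manifolds.

\section{Hodge components of a calibration}

In this section $(M,J,g)$ is any complex Hermitian manifold and $\eta$ is a real
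$2m$-form. The operator $\rho_t^*$ multiplies $(a,b)$-forms by
$e^{\sqrt{-1}(a-b)t}$. Hence
\begin{equation}\label{av}
\eta^{m,m}=\frac1{2\pi}\int_0^{2\pi}\rho_t^*\eta\,dt.
\end{equation}
The first lemma is \cite[Theorem 5.2]{GV}.

\begin{lemma}\label{average}
If $\eta$ has comass at most $1$, so does $\eta^{m,m}$. A plane $W$ is then a face
of $\eta^{m,m}$ exactly when all the planes $\rho_tW$ are faces of $\eta$.
\end{lemma}

\begin{proof}
By \eqref{av}, $\eta^{m,m}(W)$ is the mean of the continuous function
$t\mapsto\eta(\rho_tW)$, which is at most $1$.
\end{proof}

The Hodge components of a closed form are usually not closed. The next
observation is the key to the paper.

\begin{lemma}\label{parity}
If $d\eta=0$ and $J^*\eta=\eta$, then $d(\eta^{m,m})=0$.
\end{lemma}

\begin{proof}
The operator $J^*$ acts on forms of type $(m+j,m-j)$ as $(-1)^j$, so
$\eta^{m+1,m-1}=0$. The $(m+1,m)$-component of $d\eta=0$ reads
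\[
\partial\eta^{m,m}+\bar\partial\eta^{m+1,m-1}=0.
\]
Thus $\partial\eta^{m,m}=0$, and $\bar\partial\eta^{m,m}=0$ by conjugation.
\end{proof}

\section{Calibrations on hyperk\"ahler manifolds}

We work in a quaternionic Hermitian vector space $(T,I,J,K,g)$ of real dimension
$4n$, oriented by $J$. For $0\leq p,k\leq n$, set
\[
\Psi_p:=\frac1{p!}(\Re\Omega^p)^{p,p}_J,\qquad
\Phi_{n+k}:=\frac1{2^kk!}\Psi_n\wedge\omega_J^k.
\]

\subsection{The isotropic and Lagrangian forms}

\begin{lemma}\label{hadamard}
Every oriented $2p$-plane $W$ satisfies $|\Omega^p(W)|\leq p!$. If equality
holds, then $\omega_I|_W=0$.
\end{lemma}

\begin{proof}
The form $h:=g+\ii\omega_I$ is a Hermitian product on $(T,I)$, and
$\Omega(x,y)=h(Jx,y)$. Let $v_1,\dots,v_{2p}$ be an oriented $g$-orthonormal basis
of $W$. In the complex exterior power $\Lambda^{2p}_\C(T,I)$, take
$\xi=v_1\wedge\dots\wedge v_{2p}$ and $\xi'=Jv_1\wedge\dots\wedge Jv_{2p}$. The
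number $\Omega^p(W)/p!$ is the Pfaffian of the matrix $\Omega(v_a,v_b)$, so
\[
\left|\frac{\Omega^p(W)}{p!}\right|^2=\big|\det h(Jv_a,v_b)\big|
=|h(\xi',\xi)|\leq|\xi'|\,|\xi|\leq1,
\]
by the Cauchy--Schwarz and Hadamard inequalities. Equality forces $|\xi|=1$. Then
$h(v_a,v_b)=\delta_{ab}$, and the imaginary part of this is $\omega_I|_W=0$.
\end{proof}

\begin{proposition}\label{iso}
The form $\Psi_p$ has comass $1$. Its faces are exactly the $J$-complex isotropic
subspaces of complex dimension $p$.
\end{proposition}

\begin{proof}
By Lemmas \ref{hadamard} and \ref{average}, the comass is at most $1$, and on any
face $W$ all the forms $\rho_t^*\omega_I$ vanish. By \eqref{rot}, this means
\begin{equation}\label{null}
\omega_I|_W=\omega_K|_W=0.
\end{equation}
On any $2p$-plane satisfying \eqref{null}, each $\rho_t^*\Omega$ restricts to
$\omega_J$, so \eqref{av} gives $\Psi_p(W)=\omega_J^p(W)/p!$. By Wirtinger's
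inequality, such a plane is a face if and only if it is $J$-complex. Faces exist
because $p\leq n$.
\end{proof}

\subsection{The coisotropic forms}

\begin{proposition}\label{coiso}
One has $\Phi_{n+k}=*\Psi_{n-k}$. This form has comass $1$, and its faces are
exactly the $J$-complex coisotropic subspaces of complex dimension $n+k$.
\end{proposition}

\begin{proof}
Split $T$ into orthogonal quaternionic lines $T_1,\dots,T_n$, and write
accordingly $\Omega=\sum\tau_a$ and $\omega_J=\sum\sigma_a$. On $T_a\cong\R^4$ the
forms $\omega_J,\omega_K$ are self-dual, orthogonal and of norm $\sqrt2$. So
$\tau_a$ is self-dual, $\tau_a^2=0$, and $\tau_a\wedge\sigma_a=2\Vol_a$. In
particular $\Omega^p/p!=\sum_{|S|=p}\prod_{a\in S}\tau_a$. Extend $*$
complex-linearly. Since $\tau_a\wedge\sigma_a^2=0$ by degree,
\[
\frac{\Omega^n}{n!}\wedge\frac{\omega_J^k}{k!}
=\sum_{|S|=n-k}\ \prod_{a\in S}\tau_a\wedge\prod_{a\notin S}2\Vol_a
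=2^k*\frac{\Omega^{n-k}}{(n-k)!}.
\]
Take real parts and average as in \eqref{av}. As $\rho_t^*$ commutes with $*$ and
fixes $\omega_J$, we get $\Phi_{n+k}=*\Psi_{n-k}$.

The Hodge star preserves comass and replaces faces by their orthogonal
complements. By Proposition \ref{iso}, the faces of $\Phi_{n+k}$ are the
$J$-complex subspaces $U$ of dimension $n+k$ for which $U^\perp$ is isotropic,
that is, $I(U^\perp)\subset U$. Since $KU=IU$, the $\Omega_J$-orthogonal
complement of $U$ is $I(U^\perp)$. So the condition says that $U$ is coisotropic.
\end{proof}

By \eqref{rot} and \eqref{av}, the forms $\Psi_p$ and $\Phi_{n+k}$ are polynomials
in $\omega_I,\omega_J,\omega_K$ with constant coefficients. They are therefore
closed on a hyperk\"ahler manifold, and we obtain the following.

\begin{corollary}\label{hk}
On a hyperk\"ahler manifold $M$, the forms $\Psi_p$ ($p<n$), $\Psi_n$ and
$\Phi_{n+k}$ are calibrations. They calibrate, respectively, the holomorphic
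isotropic, Lagrangian and coisotropic subvarieties of $(M,J)$ of complex
dimension $p$, $n$ and $n+k$. $\blacksquare$
\end{corollary}

\section{Calibrations on $SL(n,\HH)$-manifolds}

\subsection{The main theorem}

\begin{theorem}\label{main}
Let $(M,I,J,K,\Phi_I)$ be an $SL(n,\HH)$-manifold, $g$ a quaternionic Hermitian
metric, $f$ the function in \eqref{vol}, and $0\leq k\leq n$. Assume that
$\partial(\Omega^k)=0$; this holds for all $k$ if $g$ is HKT, and for all $g$ if
$k=0$. Then
\[
V_k:=\frac1{2^kk!}(\Phi_I)^{n,n}_J\wedge\omega_J^k
\]
is a calibration for the metric $\widetilde g:=f^{1/(n+k)}g$. Its faces are
exactly the $J$-complex coisotropic subspaces of complex dimension $n+k$. In
particular, it calibrates the complex coisotropic subvarieties of $(M,J)$ of this
dimension, which for $k=0$ are the Lagrangian ones.
\end{theorem}

\begin{proof}
On $(M,I)$, the product of $\Phi_I$ with a form of type $(a,b)$ vanishes when
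$a>0$. Since $2\omega_J=\Omega+\bar\Omega$ and $d\Phi_I=0$, this gives
\[
2^k\,d(\Phi_I\wedge\omega_J^k)=d(\Phi_I\wedge\bar\Omega^k)
=\Phi_I\wedge\bar{\partial(\Omega^k)}=0.
\]
The form $\eta:=\frac1{2^kk!}\Re(\Phi_I\wedge\omega_J^k)$ is thus closed. It is
$J$-invariant, because $J^*\Phi_I=\bar\Phi_I$ and $J^*\omega_J=\omega_J$. Moreover,
$\Re\Phi_I=\frac12(\Phi_I+J^*\Phi_I)$ has the same $(n,n)$-part for $J$ as
$\Phi_I$, so $\eta^{n+k,n+k}_J=V_k$. By Lemma \ref{parity}, $V_k$ is closed.

By \eqref{vol}, $V_k=f\,\Phi_{n+k}$. The form $\Phi_{n+k}$ is homogeneous of degree
$n+k$ in the metric, so $V_k$ is the form $\Phi_{n+k}$ of $\widetilde g$. Its
comass and faces are given by Proposition \ref{coiso}.
\end{proof}

\begin{remark}
This contains the three theorems of \cite[Section 6]{GV}. Theorem 6.1 there is
the case $k=0$, $f=1$, and Theorem 6.2 is the case of an HKT metric with $f=1$.
Theorem 6.4 is the general HKT case, stated for
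$(\Phi_I)^{n,n}_J\wedge\omega_J^k=2^kk!\,V_k$. That form is a calibration for
$c_kg$, where $c_k=(2^kk!\,f)^{1/(n+k)}$.
\end{remark}

\subsection{Torsion-free connections}\label{conn}

The proof of \cite[Claim 6.6]{GV} asserts that the stabilizer of $V_k$ is $Sp(n)$.
The stabilizer is larger. It always contains the rotations $\rho_t$, and for
$k=n-1$ it contains the real symplectic group of $\omega_J$, since
$\Phi_{2n-1}=\omega_J^{2n-1}/(2n-1)!$. The following lemma is enough to recover
the claim. An endomorphism $A$ of $T$ acts on forms as a derivation, by
$(A\cdot\eta)(v_1,\dots,v_m)=\sum_a\eta(v_1,\dots,Av_a,\dots,v_m)$.

\begin{lemma}\label{stab}
Let $0<k<n$ and $A\in\operatorname{End}_\R(T)$. If $A\cdot\Phi_{n+k}=0$, then
$A\cdot\omega_J=0$.
\end{lemma}

\begin{proof}
Put $p=n-k$, and let $B$ be the transpose of $A$.

{\em Step 1.} Let $A_0$ be the average of the conjugates of $A$ under the group
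$Sp(n)$ of isometries commuting with $I,J,K$. It annihilates $\Phi_{n+k}$ and
commutes with $Sp(n)$. Hence $A_0=r+L$, with $r\in\R$ and
$L\in\langle I,J,K\rangle$. Since $L$ is skew, pairing $A_0\cdot\Phi_{n+k}=0$ with
$\Phi_{n+k}$ gives $r=0$.

Suppose that $L\notin\R J$. Both $L$ and $J$ annihilate $\Phi_{n+k}$, and they
generate the Lie algebra $\langle I,J,K\rangle$. So $e^{\pi I/4}$ preserves the
set of faces, and each face $U$ is $K$-complex as well as $J$-complex. Then
$U^\perp$ is quaternionic and isotropic, hence zero, contrary to $k<n$. Thus
$A_0\in\R J$. It follows that $\tr A=0$, and that the average $B_0$ of $B$ lies
in $\R J$.

{\em Step 2.} Applying $A$ to the identity
$\varphi\wedge*\psi=\langle\varphi,\psi\rangle\Vol$ gives
$A\cdot(*\psi)=*\big((\tr A)\psi-B\cdot\psi\big)$. By Proposition \ref{coiso},
$B\cdot\Psi_p=0$. Let $\beta:=B\cdot\omega_J$, and let $U$ be a $J$-complex
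isotropic subspace of dimension $p+1\leq n$. Each $\rho_t^*\Omega$ has real part
$\omega_J$ and restricts to $\omega_J$ on $U$. So \eqref{av} and the Leibniz rule
give
\[
0=(B\cdot\Psi_p)|_U=\frac1{(p-1)!}\,(\omega_J^{p-1}\wedge\beta)|_U.
\]
In complex dimension $p+1$, multiplication by $\omega_J^{p-1}$ is injective on
$2$-forms \cite[Proposition 1.2.30]{Hu}. Therefore $\beta|_U=0$.

{\em Step 3.} Any two vectors with $\Omega_J(x,y)=0$ lie in such a subspace $U$,
so $\beta(x,y)=0$. Writing $\beta=g(C\cdot,\cdot)$, we find
$Cx=a(x)Ix+b(x)Kx$ for each $x\neq0$. If $x$ and $y$ span different quaternionic
lines, then $C(x+y)=Cx+Cy$ gives $a(x)=a(y)$ and $b(x)=b(y)$. As $n\geq2$, the
functions $a$ and $b$ are constant. Hence $\beta=a\omega_I+b\omega_K$ is
$Sp(n)$-invariant, and equals its average $B_0\cdot\omega_J=0$. This says that
$JB+AJ=0$. Conjugating by $J$ gives $BJ+JA=0$, which is $A\cdot\omega_J=0$.
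\end{proof}

\begin{claim}
In the setting of Theorem \ref{main}, let $g$ be HKT and $0<k<n$. If some
torsion-free connection $\nabla$ preserves $V_k$, then $g$ is hyperk\"ahler.
\end{claim}

\begin{proof}
A tilde marks the forms associated with $\widetilde g=cg$, where $c=f^{1/(n+k)}$.
In a local $\widetilde g$-orthonormal frame $(e_a,Ie_a,Je_a,Ke_a)$, both $V_k$ and
$\widetilde\omega_J$ have constant coefficients. Lemma \ref{stab}, applied to the
connection matrix of $\nabla$, gives $\nabla\widetilde\omega_J=0$, and so
$d\widetilde\omega_J=0$.

A $(2,0)$-form $\theta$ with closed real part is closed, because $d\theta$ and
$d\bar\theta$ have no Hodge type in common. Applying this to $\widetilde\Omega$ on
$(M,I)$, and then to $\widetilde\Omega_J$ on $(M,J)$, we see that $\widetilde g$ is
hyperk\"ahler. Finally, $0=\partial(c\,\Omega)=\partial c\wedge\Omega$. Since
$n\geq2$, the real function $c$ is constant, and $g$ is hyperk\"ahler too.
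\end{proof}

\end{document}
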